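\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\rto}{\dashrightarrow}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\kod}{kod}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\cg}{cg}
\DeclareMathOperator{\cgon}{cgon}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Cremona contractibility of hypersurfaces]{On Cremona contractibility of \\ hypersurfaces in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 14E07 (Primary), 14E30, 14J26, 14J45 (Secondary).}
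\keywords{Contractible hypersurfaces, adjoint linear systems, log Kodaira dimension, Sarkisov links}

\begin{document}

\begin{abstract}
We extend the contractibility criterion of Castelnuovo--Enriques and Kumar--Murthy to hypersurfaces of $\PP^n$, $n\ge3$, with any number of components, ruled over varieties of large covering genus and of covering gonality at least $9$. Then we determine the non-contractible irreducible surfaces of $\PP^3$ of log Kodaira dimension $-\infty$ which are ruled over a non-hyperelliptic curve of large genus. They show that the bound $9$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Cr_n$ be the group of birational self-maps of the complex projective space $\PP^n$. A reduced hypersurface $D\subset\PP^n$ is \emph{Cr-contractible} if some element of $\Cr_n$ maps each of its components to a subvariety of codimension at least $2$. Recognizing these hypersurfaces is the first question in the classification of hypersurfaces up to $\Cr_n$.

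Throughout the paper $W\to\PP^n$ is a projective birational morphism such that $W$ and the strict transform $\tilde D$ of $D$ are smooth. If $D$ is Cr-contractible, then its components are ruled and $K_W+\tilde D$ is not pseudo-effective. In particular the log Kodaira dimension $\kod(W,\tilde D)$ is $-\infty$. In the plane there is a classical converse \cite{CE,KuMu,Ii}.

\begin{theorem}[Castelnuovo--Enriques, Kumar--Murthy, Iitaka]\label{thm:plane}
A reduced plane curve $D$ with at most two components is Cr-contractible if and only if $|K_W+\tilde D|=|2K_W+\tilde D|=\emptyset$.
\end{theorem}

This fails for three components. Calabri and Ciliberto asked whether $\kod(W,\tilde D)=-\infty$ characterizes Cr-contractible plane curves, and they proved that it does for unions of at least $12$ lines \cite{CC}. Here we take up the question in higher dimension.

\begin{problem*}
For which reduced hypersurfaces of $\PP^n$ does the vanishing of the adjoint linear systems imply Cr-contractibility?
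\end{problem*}

Some restriction is to be expected: Mella \cite{Me3} found a rational surface in $\PP^3$ of log Kodaira dimension $-\infty$ which is not Cremona equivalent to a plane. We show that the classical criterion holds in every dimension $n\ge3$, for any number of components, once the components are far enough from being rational.

The \emph{covering genus} $\cg(Z)$ of a variety $Z$ is the least geometric genus of an irreducible curve through a very general point of $Z$. The \emph{covering gonality} $\cgon(Z)$ is the least gonality of such a curve. If $Z$ is a curve, these are its genus and its gonality. Our main result is:

\begin{theorem}\label{thm:main}
For each $n\ge3$ there is an integer $g_n\ge 1$ with the following property. Let $D\subset\PP^n$ be a reduced hypersurface whose components are birational to varieties $Z_i\times\PP^1$ with $\cg(Z_i)>g_n$ and $\cgon(Z_i)\ge9$. Then the following are equivalent:
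\begin{enumerate}[$(a)$]
\item $D$ is Cr-contractible;
\item $K_W+\tilde D$ is not pseudo-effective;
\item $2K_W+\tilde D$ is not pseudo-effective;
\item there is a dominant map $\PP^n\rto B$, whose general fibre is an irreducible rational curve, such that no component of $D$ dominates $B$.
\end{enumerate}
If $D$ is irreducible, they are also equivalent to
\begin{enumerate}[$(a)$]
\setcounter{enumi}{4}
\item $D$ is Cremona equivalent to a cone.
\end{enumerate}
\end{theorem}

For $n=3$, log abundance \cite{KMM} shows that $(b)$ means $\kod(W,\tilde D)=-\infty$ and that $(c)$ means $|m(2K_W+\tilde D)|=\emptyset$ for all $m\ge1$. No assumption is made on the degree or on the singularities of $D$. In case $(e)$ the Cremona class of $D$ depends only on its birational class, by \cite[Theorem 2.5]{Me1}.

In $\PP^3$ we can also say what happens when the gonality is small.

\begin{theorem}\label{thm:P3}
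Let $D\subset\PP^3$ be an irreducible surface birational to $\Gamma\times\PP^1$, where $\Gamma$ is a non-hyperelliptic curve of genus greater than $g_3$. Then $\kod(W,\tilde D)=-\infty$ if and only if one of the following holds.
\begin{enumerate}[\rm(1)]
\item $D$ is Cremona equivalent to a cone.
\item There is a map $\PP^3\rto\PP^1$ whose generic fibre is birational to a del Pezzo surface $F$ of Picard number $1$ over $\C(t)$, with singular points of type $A_1$, $A_2$ or $\frac13(1,1)$, and $D$ corresponds to the whole exceptional divisor of the minimal resolution of $F$.
\item There is a conic bundle birational to $\PP^3$ on which $D$ corresponds to the family of pairs of lines over a component of the discriminant.
\end{enumerate}
The surface $D$ is Cr-contractible in case {\rm(1)}, and it is not in cases {\rm(2)} and {\rm(3)}.
\end{theorem}

Case (2) occurs with $\Gamma$ of gonality $8$ and of arbitrarily large genus (Example \ref{ex:8}). So $9$ cannot be replaced by $8$ in Theorem \ref{thm:main}. The constants $g_n$ come from boundedness theorems for Fano varieties and we do not compute them. Surfaces ruled over hyperelliptic curves, or over curves of small genus, are not covered by our results.

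We review earlier work in \S\ref{S:history} and set up the tools in \S\ref{S:notation}. Theorem \ref{thm:main} is proved in \S\ref{S:main} and Theorem \ref{thm:P3} in \S\ref{S:P3}.

\section{An historical account}\label{S:history}

The irreducible case of Theorem \ref{thm:plane}, with all the adjoint systems in place of the first two, was stated by Castelnuovo and Enriques in 1900. They believed that it holds for reducible curves too. This is false, and the long story of the claim is told in \cite{CC}. The difficulty is that a map which contracts one component may bring back another one, contracted earlier. Calabri and Ciliberto later showed that a connected curve of log Kodaira dimension $-\infty$ on a smooth rational surface is contractible \cite{CC2}.

In higher dimension, Mella and Polastri proved that birational subvarieties of codimension at least $2$ are always Cremona equivalent \cite{MP1}. In \cite{MP2} they approached hypersurfaces through the log minimal model program, as we do. They characterized the surfaces of $\PP^3$ which are Cremona equivalent to a plane, by a condition which involves all good birational models of the pair rather than one resolution. Mella then treated cones \cite{Me1} and rational quartic surfaces \cite{Me2}, and gave the example \cite{Me3} quoted above.

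The idea of following divisors of large genus or gonality along a chain of Sarkisov links is due to Blanc, Lamy and Zimmermann \cite{BLZ} and to Blanc, Cheltsov, Duncan and Prokhorov \cite{BCDP}, who used it to study groups of birational maps. Proposition \ref{prop:bound} is a variant of their boundedness statements. It rests on theorems of Birkar \cite{B1,B2} and of Birkar and Qu \cite{BQ}. We use it to produce a conic bundle as in $(d)$. The automorphisms of the generic conic then contract all the components at once, so that no induction on their number is needed.

\section{Preliminaries and notation}\label{S:notation}

From now on $n\ge3$. We use the terminology of \cite{KM}, except that $a(E,X,\Delta)$ is the \emph{log} discrepancy. All the minimal model programs (MMP) below exist by \cite{BCHM}.

\subsection{Models and divisors}
A \emph{model} is a normal projective variety with a fixed birational map to $\PP^n$. We identify prime divisors on different models when they define the same valuation, so $\Cr_n$ acts on prime divisors. A prime divisor which does not lie on a model $X$ is \emph{exceptional over} $X$. Only finitely many prime divisors lie on one of two given models and not on the other.

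\begin{lemma}\label{lem:move}
Let $E_1,\dots,E_s$ be prime divisors, $X$ a model and $G\subset\Cr_n$ a subgroup. Assume that each orbit $GE_i$ is infinite and has only finitely many members on $X$. Then, for some $\gamma\in G$, all the $\gamma E_i$ are exceptional over $\PP^n$.
\end{lemma}

\begin{proof}
The elements $\gamma$ such that $\gamma E_i$ lies on $\PP^n$ form finitely many cosets of the stabilizer of $E_i$. A group is not a finite union of cosets of subgroups of infinite index \cite{Ne}.
\end{proof}

Given a dominant map $X\rto T$, a prime divisor is \emph{horizontal} if its valuation is trivial on $\C(T)$, and \emph{vertical} otherwise. A vertical divisor \emph{lies over} a prime divisor $P$ of $\C(T)$, obtained by restricting the valuation. A model has only finitely many prime divisors over a given $P$.

Let $E$ be birational to $Z\times\PP^1$, with $Z$ not uniruled. We call $Z$ the \emph{base} of $E$, and the fibres of $E\rto Z$ its \emph{rulings}. The only rational curve through a very general point of $E$ is a ruling.

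\begin{remark}\label{rem:gon}
One has $\cgon(Z)\le k$ if $Z$ has a dominant map of degree $k$ to a uniruled variety, or if $E$ has a dominant map of degree $k$ to a unirational variety. To see this, pull back a rational curve through a very general point, with general tangent direction in the second case. Moreover, if $Z'\rto Z$ is dominant and generically finite, then $\cg(Z')\ge\cg(Z)$ and $\cgon(Z')\ge\cgon(Z)$.
\end{remark}

\begin{lemma}\label{lem:cone}
An irreducible hypersurface $D$, birational to $Z\times\PP^1$ with $Z$ not uniruled, is Cr-contractible if and only if it is Cremona equivalent to a cone.
\end{lemma}

\begin{proof}
Let $(x,y)$ be coordinates on $\C^{n-1}\times\C$. The cone $f(x)=0$ is contracted by $(x,y)\mapsto(x,f(x)y)$. Conversely, let $E=\gamma D$ be exceptional over $\PP^n$. It is reached by repeatedly blowing up its centre, after removing the singular locus of the centre \cite[Lemma 2.45]{KM}. The varieties so obtained are covered by open sets isomorphic to open subsets of $\C^n$ \cite[\S2]{BB}. Hence, up to $\Cr_n$, the divisor $E$ is obtained by blowing up the generic point of a subvariety $Z'\subset\C^n$. As $Z$ is not uniruled, $Z'$ has codimension $2$. In general coordinates it is defined at its generic point by $f(x)=y-h(x)=0$, with $f$ an irreducible polynomial and $h$ a rational function. The map $(x,y)\mapsto(x,(y-h)/f)$ takes $E$ to the cone $f=0$.
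\end{proof}

\subsection{Pairs and links}\label{ss:links}
The pair $(W,\tilde D)$ is canonical. So, for $0\le b\le1$, the pseudo-effectivity of $K_W+b\tilde D$ does not depend on $W$.

Let $b\in\{0,\frac12,\frac23\}$, and let $D_X$ be the sum of the components of $D$ lying on a model $X$. A $\Q$-factorial model $X$ is \emph{$b$-admissible} if every $E$ exceptional over $X$ satisfies
\[
a(E,X,bD_X)>
\begin{cases}
1-b & \text{if $E$ is a component of $D$,}\\
1 & \text{otherwise.}
\end{cases}
\]
A \emph{$b$-model} is a $b$-admissible model with a $(K_X+bD_X)$-negative extremal contraction $X\to B$ such that $\dim B<n$. Thus the $0$-models are the terminal Mori fibre spaces birational to $\PP^n$.

Since $(W,b\tilde D)$ is terminal, every step of a $(K_W+b\tilde D)$-MMP is $b$-admissible. If $K_W+b\tilde D$ is not pseudo-effective, the output is a $b$-model. Conversely every $b$-model $X$ is such an output: take $W$ dominating $X$ and run the MMP over $X$. The base $B$ is klt \cite{Am}, so every divisor exceptional over $B$ is uniruled.

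We use the Sarkisov program in the following form \cite[Theorems 1.3 and 3.7, Lemma 3.6 and \S4]{HM}.

\begin{theorem}[Hacon--McKernan]\label{thm:HM}
Any two $b$-models are joined by a chain of $b$-models in which consecutive members $X\to B$ and $X'\to B'$ form a \emph{link}. This means that there are contractions
\[
Y\to X\to B\to T\leftarrow B'\leftarrow X'\leftarrow Y'
\]
where $Y$ and $Y'$ are $b$-admissible models, isomorphic in codimension $1$ over $T$, with $\rho(Y/T)=2$. Each of $Y\to X$ and $Y'\to X'$ is an isomorphism or an extremal divisorial contraction. Moreover, for a suitable $W$ and an ample $\Q$-divisor $A$ on $W$, the varieties $X,X',Y,Y'$ are weak log canonical models of $(W,\Theta)$, where $\Theta=b\tilde D+A$, and on each of them $K+\Theta\sim_\Q0$ over $T$.
\end{theorem}

We choose $A$ general with small coefficients, so that all these pairs are $\frac13$-lc.

\begin{remark}\label{rem:fibre}
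Suppose that $\dim T=n-2$, and denote generic fibres over $T$ by a subscript $\eta$. The surface $Y_\eta=Y'_\eta$ has Picard number at most $2$. On it $-(K+bD)$ is ample, since it is equivalent to the strict transform of $A$, which is movable, big, and positive on every curve. If $\rho(Y_\eta)=1$, then $X_\eta=X'_\eta$. If $\rho(Y_\eta)=2$, the left side of the link induces one of the two extremal contractions of $Y_\eta$, namely a birational morphism $Y_\eta\to X_\eta$ or a conic bundle $Y_\eta=X_\eta\to B_\eta$. The same holds for the right side. For $b=0$ all these surfaces are smooth.
\end{remark}

\subsection{Generalities on conic bundles}
A \emph{conic bundle} is a model $X$ with a contraction $X\to B$ whose generic fibre $C$ is a smooth conic over $L=\C(B)$. Running an MMP over $B$ on a resolution gives a $0$-model with the same generic fibre.

Let $P$ be a prime divisor of $L$, with valuation ring $R$ and residue field $\kappa$. One can write $C$ as
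\begin{equation}\label{eq:conic}
x^2-\alpha y^2=\beta z^2,\qquad \alpha\in R^*,
\end{equation}
where either $\beta\in R^*$, or $\beta$ is a uniformizer and $\bar\alpha\in\kappa$ is not a square. In the second case $P$ is \emph{ramified}, and we call the closed fibre $E_P$ of \eqref{eq:conic} a \emph{discriminant divisor}. It is birational to $\tilde P\times\PP^1$, where $\C(\tilde P)=\kappa(\sqrt{\bar\alpha})$. Case (3) of Theorem \ref{thm:P3} means that $D$ is a discriminant divisor.

For ramified $P$, the scheme \eqref{eq:conic} is the only relatively minimal regular model of $C$ over $R$. So $E_P$ lies on every regular proper model over $R$. If $X$ is a $0$-model and $P$ is ramified and not uniruled, then $P$ lies on $B$, and $X$ coincides with \eqref{eq:conic} over $R$.

\begin{lemma}\label{lem:conic}
Let $E$ be a prime divisor over $P$, birational to $Z\times\PP^1$ with $Z$ not uniruled. If the orbit of $E$ under $G=\Aut_L(C)\subset\Cr_n$ is finite, then $P$ is ramified and $\tilde P$ dominates $Z$.
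\end{lemma}

\begin{proof}
The general fibre of $E\rto P$ is a union of rational curves, hence of rulings. So $\C(Z)$ is the algebraic closure of $\kappa$ in $\C(E)$.

Suppose that $P$ is not ramified. The reflections of the quadratic form \eqref{eq:conic} in the vectors of $R^3$ of unit norm generate a Zariski dense group of automorphisms of the closed fibre. So the closed points of this fibre have infinite orbits, and $E$ must be the fibre itself. Then the fibre is $\PP^1_\kappa$, and by Hensel's lemma $C\cong\PP^1$ over the completion $\hat L$. By approximating reflections one sees that $G$ is dense in $\PGL_2(\hat L)$. The stabilizer $\PGL_2(\hat R)$ of $E$ is open of infinite index, a contradiction.

So $P$ is ramified. Over $L'=L(\sqrt\alpha)$ the function $\zeta=(x+\sqrt\alpha\,y)/z$ is a coordinate on $C$. The group $G$ contains the maps $\zeta\mapsto c\zeta$ with $c=(\lambda+\sqrt\alpha)/(\lambda-\sqrt\alpha)$, $\lambda\in\C$. Extend the valuation of $E$ to a valuation $v$ of $L'(\zeta)$. Choose coprime integers $p>0$ and $q$ such that $\theta=\zeta^p/\beta^q$ has value $0$. If the residue $\bar\theta$ were algebraic over $\kappa$, the elements $\bar c^{\,p}\bar\theta$ would have infinitely many minimal polynomials, and the orbit would be infinite. Hence $v$ is the Gauss valuation on $L'(\theta)$, and $L'(\zeta)$ is totally ramified over $L'(\theta)$. The residue field of $v$ is therefore $\kappa(\sqrt{\bar\alpha})(\bar\theta)$, so $\C(Z)\subset\kappa(\sqrt{\bar\alpha})$.
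\end{proof}

\subsection{Generalities on del Pezzo surfaces}
Let $F$ be a klt del Pezzo surface over a field of characteristic $0$, with minimal resolution $\mu\colon\tilde F\to F$.

\begin{remark}\label{rem:GB}
If $F$ is Gorenstein of degree $2$ or $1$, its Geiser or Bertini involution fixes only the multiples of $K_F$ in $N^1(F)$. So, if $\rho(F)=2$, it exchanges the two extremal contractions.
\end{remark}

\begin{remark}\label{rem:types}
Suppose that the exceptional divisor $S$ of $\mu$ is irreducible over the ground field, and write $\mu^*K_F=K_{\tilde F}+eS$. The dual graph of each geometric singular point is a vertex-transitive tree. So it consists of one $(-m)$-curve, with $e=\frac{m-2}{m}$, or of two, with $e=\frac{m-2}{m-1}$. Hence $e<\frac12$ exactly for the types $A_1$, $A_2$ and $\frac13(1,1)$.
\end{remark}

\begin{lemma}\label{lem:eight}
If $F$ is singular and its log discrepancies are greater than $\frac12$, then some Galois orbit of exceptional curves of $\mu$ has at most $8$ elements.
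\end{lemma}

\begin{proof}
The hypothesis gives $\lceil-2\mu^*K_F\rceil=-2K_{\tilde F}$. By Kawamata--Viehweg vanishing $h^0(-K_{\tilde F})=K_{\tilde F}^2+1$, so $K_{\tilde F}^2\ge-1$. Thus $\tilde F$ has geometric Picard number at most $11$, and there are at most $10$ exceptional curves. We may therefore assume that they form one orbit, and apply Remark \ref{rem:types}. If $F$ is Gorenstein, then $K_{\tilde F}^2\ge1$ and there are at most $8$ curves. If all the singular points are of type $\frac13(1,1)$, there are at most $6$ by \cite{CH}.
\end{proof}

\section{Hypersurfaces with vanishing adjoints}\label{S:main}

\subsection{Basics}
We first define the constant $g_n$. Let $Y$ be a $\Q$-factorial model and $Y\to T$ a contraction with $r=n-\dim T\ge2$. Let $\Delta$ be a $\Q$-divisor, big over $T$, such that $(Y,\Delta)$ is $\frac13$-lc and $K_Y+\Delta\sim_\Q0$ over $T$. A prime divisor $E\subset Y$ is \emph{distinguished} if one of the following holds:
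\begin{enumerate}[\rm({D}1)]
\item $E$ is vertical;
\item $E$ has coefficient at least $\frac12$ in $\Delta$;
\item $E$ is the exceptional divisor of an extremal contraction of $Y$ over $T$;
\item $Y$ is a conic bundle over $T$, and $E$ is covered by components $C$ of its fibres with $-K_Y\cdot C=1$.
\end{enumerate}
In (D4) we mean that $Y\to T$ factors through a conic bundle $Y\to B$.

\begin{prop}\label{prop:bound}
There is an integer $g_n\ge1$, depending only on $n$, such that the following hold in the above setting.
\begin{enumerate}[\rm(i)]
\item Let $E$ be distinguished and birational to $Z\times\PP^1$, with $\cg(Z)>g_n$. Then $r=2$, and $E$ meets a general fibre of $Y\to T$ in $k$ rulings, where $k\ge\cgon(Z)$.
\item Suppose that $r\ge3$ and that $Y\to T$ factors through a contraction $Y\to B$ whose generic fibre is a smooth del Pezzo surface. Let $Z\to B$ be the cover defined by a Galois orbit of pencils of conics on this surface. Then $\cg(Z)\le g_n$.
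\end{enumerate}
\end{prop}

\begin{proof}
``Bounded'' will mean bounded in terms of $n$. A general fibre $F$ of $Y\to T$ is bounded by \cite[Corollary 1.2]{B2}. Fix a very ample divisor $H$ on $F$ of bounded degree. By \cite[Theorem 1.2]{B1}, applied to the anticanonical model of $F$, there is a bounded $m_0$ such that $M=-m_0K_F$ defines a birational map. So $h^0(lM)\ge\binom{l+r}{r}$. As $M$ is effective of bounded degree, $cH-M$ is effective for a bounded $c$. Hence the restrictions of the sections of $lM$ to a general member of $|H|$ span a space of dimension $O(l^{r-1})$, uniformly in $F$. We obtain a bounded $m$ and an effective divisor
\begin{equation}\label{eq:N}
N\sim-mK_F-H .
\end{equation}

\emph{Proof of {\rm(ii)}.} The conics in question cover $F$, so their $H$-degree is at most $2m$ by \eqref{eq:N}. Their deformations stay in the fibres of $Y\to B$. So they fill components of the Chow variety of curves of degree at most $2m$ on $F$. These components are bounded, and they dominate the components of a general fibre of $Z\to T$, which has positive dimension. This bounds $\cg(Z)$.

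\emph{Proof of {\rm(i)} for horizontal $E$.} We claim that each component $E_0$ of $E\cap F$ has bounded degree. In case (D2) this follows from $\Delta|_F\sim_\Q-K_F$. In cases (D3) and (D4), $E_0$ is covered by contracted curves $C$ with $-K_F\cdot C\le2n$, whose deformations do not cover $F$. In case (D3) the inequality is given by \cite{Ka} if the contraction is $K_Y$-negative, and it is trivial otherwise. If $E_0\subset N$ the claim is clear. If not, then $H\cdot C\le2nm$ by \eqref{eq:N}. So $E_0$ is the locus swept out by a component of the Chow variety of curves of degree at most $2nm$, and the claim follows.

The general curve sections of $E_0$ thus have bounded genus. For $g_n$ large they must be contracted by $E\rto Z$. So $E_0$ is a ruling and $r=2$. The number $k$ of these rulings is the degree of $Z\rto T$, and Remark \ref{rem:gon} gives $k\ge\cgon(Z)$.

\emph{Proof of {\rm(i)} for vertical $E$.} We must bound $\cg(Z)$, and we may assume that $Z$ is not uniruled. We will use \cite[Theorem 1.4]{BQ}: in a fixed dimension, a component of a closed fibre of an $\epsilon$-lc Fano fibration over a smooth curve has a dominant map to a bounded variety, with irreducible rational general fibre.

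Perturb $\Delta$ so that it contains a general ample $\Q$-divisor and $(Y,\Delta)$ is $\frac14$-lc. Let $E$ lie over $P$. Choose a resolution $T'\to T$ on which $P$ lies, and a log resolution $V$ of $(Y,\Delta)$ which maps to $T'$. Let $C\subset T'$ be a general complete intersection curve, let $p\in C\cap P$, and let $V_C$ be the preimage of $C$. The crepant pull-back of $\Delta$ restricts to a simple normal crossing divisor $\Lambda=\Lambda^+-\Lambda^-$ on $V_C$. Its coefficients are at most $\frac34$, and $K_{V_C}+\Lambda\sim_\Q0$ over $C$. Let $E_0$ be a component of the fibre of $E$ over $p$. It has dimension $r$ and it is not a component of $\Lambda^-$.

Shrink $C$ around $p$. Since $\Lambda^+$ is big over $C$, we can run over $C$ the MMP of $K_{V_C}+\Lambda^+\sim_\Q\Lambda^-$. It contracts only components of $\Lambda^-$. It contracts the horizontal ones, because on a general fibre they are exceptional over $F$. What remains of $\Lambda^-$ is nef over $C$ and supported in the fibre over $p$, and it does not contain $E_0$. So it is zero.

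We have obtained a $\frac14$-lc pair, with log canonical class trivial over $C$ and boundary big over $C$. It is of Fano type over $C$. An MMP for $-E_0$ makes $E_0$ the support of the fibre over $p$. The relative anticanonical model is then a $\frac14$-lc Fano fibration with the same property. So there is a map $E_0\rto E_1$ with rational fibres and $E_1$ bounded. We may assume that $E_0$ passes through a very general point of $E$. Then $E_0\rto Z$ factors through $E_1$, and it is not constant since $r\ge2$. This bounds $\cg(Z)$.
\end{proof}

\begin{lemma}\label{lem:visible}
Let $X\to B$ be a $b$-model with $b>0$. Let $T$ be either $B$ or the base of a link starting from $X$, and assume $\dim T\le n-2$. Let $E$ be a ruled component of $D$ whose base has $\cg(Z)>g_n$, and assume $a(E,X,bD_X)\le1$. Then $\dim T=n-2$, and the general fibre of $E$ over $T$ consists of $k\ge\cgon(Z)$ rulings.
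\end{lemma}

\begin{proof}
If $E$ lies on $X$, set $Y=X$. Otherwise let $Y\to X$ be the extremal extraction of $E$ \cite[Corollary 1.4.3]{BCHM}. If $T=B$, let $\Delta$ be the crepant pull-back of $bD_X+A'$, where $A'$ is a general ample $\Q$-divisor equivalent to $-(K_X+bD_X)$ over $B$. For a link, let $\Delta$ be the crepant pull-back of $\Theta_X$; it is big since it contains the strict transform of $A$. Now Proposition \ref{prop:bound} applies, by (D2) or (D3).
\end{proof}

\subsection{The case of gonality at least 9}
We call $Z$ \emph{large} if $\cg(Z)>g_n$ and $\cgon(Z)\ge9$. A ruled divisor is large if its base is.

\begin{lemma}\label{lem:disc}
A conic bundle birational to $\PP^n$ has no large discriminant divisor.
\end{lemma}

\begin{proof}
Consider the $0$-models $X\to B$ of the following two kinds:
\begin{enumerate}[\rm(A)]
\item conic bundles with a large discriminant divisor $E_P$;
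\item fibrations in del Pezzo surfaces of degree $4$ whose ten pencils of conics define an irreducible and large cover of $B$.
\end{enumerate}
The $0$-model $\PP^n$ is of neither kind. By Theorem \ref{thm:HM}, it suffices to show that a link from a model of kind (A) or (B) ends at a model of kind (A) or (B).

Let $X$ be of kind (A). If $\dim T=n-1$, the generic conic does not change. Suppose that $\dim T\le n-2$. By Remark \ref{rem:gon}, $P$ is not uniruled, so $E_P$ lies on $X$ and satisfies (D4). By Proposition \ref{prop:bound}, $X_\eta=Y_\eta$ is a del Pezzo surface whose degenerate fibres have at least $9$ geometric components in all. There are then at least $5$ degenerate fibres, and the degree of $Y_\eta$ is at most $3$. If it is $1$ or $2$, Remark \ref{rem:GB} shows that $X'$ is of kind (A). If it is $3$, the other extremal contraction blows down the line residual to the conics. It takes the ten components of the degenerate fibres to conics in the ten pencils of a quartic surface, which gives kind (B).

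Let $X$ be of kind (B). By Proposition \ref{prop:bound}(ii), $\dim T=n-2$. Either $X'_\eta=X_\eta$, or $Y_\eta$ is the blow-up of a point of degree $1$, $2$ or $3$ of $X_\eta$. In the last two cases $X'_\eta\cong X_\eta$ by Remark \ref{rem:GB}. In the first case the preceding construction is reversed, and we get kind (A).
\end{proof}

\begin{prop}\label{prop:vertical}
If all the components of $D$ are large and $2K_W+\tilde D$ is not pseudo-effective, then there is a conic bundle for which they are all vertical.
\end{prop}

\begin{proof}
Let $X\to B$ be a $\frac12$-model. If it is a conic bundle, a horizontal component of $D$ would have degree at most $3$ over $B$, against Remark \ref{rem:gon}. So assume $\dim B\le n-2$.

We claim that $a(E,X,\frac12D_X)>1$ for every component $E$ of $D$. Suppose that this fails for some $E$. By Lemma \ref{lem:visible}, $E$ is horizontal and the generic fibre $F$ is a del Pezzo surface, of Picard number $1$. We will show that $F$ is smooth and that $D_X|_F=0$. This gives $a(E,X,\frac12D_X)\ge2$, a contradiction.

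An exceptional curve of the minimal resolution of $F$ has log discrepancy at most $1$. By admissibility it is a component of $D$, and its log discrepancy exceeds $\frac12$. By Remark \ref{rem:gon} it has at least $9$ geometric components. So $F$ is smooth by Lemma \ref{lem:eight}. Let $d=K_F^2$.

By Lemma \ref{lem:visible}, a component of $D_X|_F$ consists of $k\ge9$ conjugate curves. If $\delta$ is their anticanonical degree, the ampleness of $-(K_F+\frac12D_X|_F)$ gives $k\delta<2d\le18$. So they are lines, and $d\ge5$. For $d\ge6$ there are at most six lines on $F$. For $d=5$ we get $k=9$, and the tenth line is Galois invariant, against $\rho(F)=1$. The claim is proved.

Thus $X$ is a $0$-model over which all the components of $D$ are exceptional. Join it to $\PP^n$ by a chain of $0$-models. Let $X_j$ be the first member which is a conic bundle or contains a component of $D$; it exists since $D$ lies on $\PP^n$. Suppose that $X_j$ contains a component $E$. In the link from $X_{j-1}$ we have $\dim T\le n-2$, and $E$ is the exceptional divisor of $Y\to X_{j-1}$. By Proposition \ref{prop:bound}, the smooth del Pezzo surface $Y_\eta$ is the blow-up of another one at $9$ or more geometric points, which is impossible. So $X_j$ is a conic bundle over which all the components of $D$ are exceptional. In particular they are vertical.
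\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $(a)$, and choose $W$ resolving a map which contracts $D$. The preimage $\ell\subset W$ of a general line of the target moves in a covering family, and $(K_W+\tilde D)\cdot\ell=-n-1$. This gives $(b)$, which clearly implies $(c)$. Proposition \ref{prop:vertical} shows that $(c)$ implies $(d)$.

Assume $(d)$, and let $G$ be the automorphism group of the generic conic. If a component of $D$ had a finite $G$-orbit, then Lemma \ref{lem:conic} and Remark \ref{rem:gon} would give a large discriminant divisor, against Lemma \ref{lem:disc}. So all these orbits are infinite. Each of them lies over a single divisor of $\C(B)$, and Lemma \ref{lem:move} gives $(a)$. The last assertion is Lemma \ref{lem:cone}.
\end{proof}

\section{Surfaces ruled over curves of small gonality}\label{S:P3}

In this section $n=3$, and $D$ and $\Gamma$ are as in Theorem \ref{thm:P3}. We note that if $\tilde P$ dominates $\Gamma$, then $P$ is not rational, because $\Gamma$ has gonality at least $3$.

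\subsection{Basics}

\begin{lemma}\label{lem:three}
For a $\frac23$-model $X\to B$ one of the following holds:
\begin{enumerate}[\rm(i)]
\item $X$ is a conic bundle and $D$ is vertical;
\item $X$ is a $0$-model and $D$ is exceptional over it;
\item $B=\PP^1$ and the generic fibre $F$ is as in case {\rm(2)} of Theorem \ref{thm:P3}.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is a conic bundle and $D$ is horizontal, then $D$ has degree at most $2$ over $B$, against Remark \ref{rem:gon}. Let $\dim B\le1$. If $a(D,X,\frac23D_X)>1$, we have (ii). Otherwise, by Lemma \ref{lem:visible}, $B=\PP^1$ and $D$ has $k\ge3$ geometric components over the generic point.

If $D$ lay on $X$, the pair $(X,\frac23D)$ would be terminal. So $D|_F$ would be smooth and ample, hence geometrically irreducible. Therefore $D$ is exceptional over $X$, and $F$ is singular. By admissibility $D$ is the whole exceptional divisor of $\mu\colon\tilde F\to F$. Write $\mu^*K_F=K_{\tilde F}+eD$. By Remark \ref{rem:types} it remains to exclude $e\ge\frac12$.

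We have $\rho(\tilde F)=2$. The extremal ray not spanned by $D$ is negative on $\mu^*K_F$ and non-negative on $D$, so it is $K_{\tilde F}$-negative. Suppose that its contraction is birational. If $e\ge\frac12$, each contracted $(-1)$-curve meets $D$ at most once. The image of $D$ is ample, so $D$ is geometrically connected, and $k\le2$ by Remark \ref{rem:types}.

Suppose instead that the contraction is a conic bundle. If $e\ge\frac12$, the fibres meet $D$ at most three times, so $D$ consists of three sections. The two components of a degenerate fibre are conjugate, so such a fibre meets $D$ an even number of times. Hence there is none, and $\tilde F$ is geometrically a Hirzebruch surface with three negative curves. This is absurd.
\end{proof}

\subsection{The contractible case}

\begin{prop}\label{prop:contr}
Let $E$ be a prime divisor birational to $\Gamma\times\PP^1$ and exceptional over a $0$-model $X$. Then $\gamma E$ is exceptional over $\PP^3$ for some $\gamma\in\Cr_3$.
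\end{prop}

\begin{proof}
We argue by induction on the length of a chain of $0$-models from $X$ to $\PP^3$. We may assume that $E$ lies on the next member $X'$, so that $E$ is the exceptional divisor of $Y\to X$.

If $\dim T=2$, then $X$ and $X'$ are conic bundles with the same generic fibre $C$. Suppose that the orbit of $E$ under $\Aut(C)$ is finite. By Lemma \ref{lem:conic}, $E$ lies over a ramified, non-rational $P$. The only divisor of $X'$ over $P$ is $E_P$, which lies on $X$ as well, a contradiction. So the orbit is infinite and Lemma \ref{lem:move} applies.

If $\dim T\le1$, Proposition \ref{prop:bound} shows that $T=\PP^1$. Moreover $Y_\eta$ is the blow-up of a point of degree $k\ge3$ on the del Pezzo surface $X_\eta$, which has Picard number $1$ and degree $d>k$. If $d=4$, the Bertini involution of $Y_\eta$ is an element of $\Cr_3$ which takes $E$ to a divisor exceptional over $X'$, and we conclude by induction.

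Let $d\ge5$. The $\C(t)$-points of a geometrically rational surface are dense \cite[IV.6]{Ko}. The classical links centred at a general rational point take a del Pezzo surface of degree $6$ to a quadric, and a quadric or a surface of degree $5$ to the plane \cite[Theorem 2.6]{Is}. The curves which they extract are geometrically irreducible, unlike $E$. So the centre of $E$ on $\PP^2_{\C(t)}$ is a closed point, and Lemma \ref{lem:move} applies with $G=\PGL_3(\C(t))$.
\end{proof}

\subsection{The non-contractible case}
Call a $\frac23$-model \emph{special} if it is as in Lemma \ref{lem:three}(iii), or if it is a conic bundle with $D$ as a discriminant divisor.

\begin{prop}\label{prop:special}
If one $\frac23$-model is special, then all of them are.
\end{prop}

\begin{proof}
Suppose that a link joins a special model $X$ to a model $X'$ which is not special. Then $\dim T\le1$, since otherwise $X$ and $X'$ are conic bundles with the same generic fibre. We have $a(D,X,\frac23D_X)\le1$. For a conic bundle with $D=E_P$, this holds because $P$ lies on $B$ and $E_P$ lies on the minimal resolution of $X$ over the local ring of $P$.

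By Lemma \ref{lem:visible}, $T=\PP^1$ and $D$ has $k\ge3$ geometric components over the generic point. As $X'$ is not special, the surface $V=Y_\eta$ has Picard number $2$, and the two sides of the link induce different extremal contractions of it.

If $D$ were a curve on $V$, one of these contractions would not contract it. It would then be a horizontal divisor on $X$ or on $X'$, against Lemma \ref{lem:three}. So $D$ is exceptional over $V$, and $-K_V$ is ample by Remark \ref{rem:fibre}. The surface $V$ is singular. Indeed, if $X$ is a conic bundle, then $V=X_\eta$ and $a(D,V)\le1$; otherwise $V$ dominates $X_\eta$, and $D$ lies on every resolution of $X_\eta$. By admissibility $D$ is the whole exceptional divisor of the minimal resolution $\tilde V$, so $\rho(\tilde V)=3$. Since $-K_V$ is ample,
\begin{equation}\label{eq:neg}
K_{\tilde V}\cdot C<0\quad\text{for every geometric curve } C\not\subset D .
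\end{equation}

We now use that $X'$ is not special. If it is not a conic bundle, then $V_0=X'_\eta$ is smooth by Lemma \ref{lem:three}. In this case $\tilde V$ is obtained from $V_0$ by blowing up $k$ conjugate points, which gives $D$, and then $m-1$ points on each geometric component of $D$. If $X'$ is a conic bundle, let $V_0$ be the relatively minimal model of $\tilde V$. Then $D$ is a union of $k$ smooth fibres of $V_0$, and $\tilde V$ is obtained by blowing up $m$ points on each. In both cases $D$ consists of $k$ disjoint $(-m)$-curves on $\tilde V$, with $m\ge2$, and
\[
0<K_V^2=K_{V_0}^2-km+k\,\frac{(m-2)^2}{m}=K_{V_0}^2-4k\,\frac{m-1}{m}.
\]
As $k\ge3$, there are two cases.

\medskip
\noindent{\bf Case $m=2$ and $K_V^2\le2$.} The involution of Remark \ref{rem:GB} preserves $D$ and exchanges the two contractions of $V$. So $X$ is not special, a contradiction.

\medskip
\noindent{\bf Case $V_0=\PP^2$, $k=3$ and $m\in\{2,3\}$.} We work over an algebraic closure; all the constructions are Galois equivariant. By \eqref{eq:neg}, the three points are not collinear and the lines joining them are $(-1)$-curves on $\tilde V$. Contract these lines. The resulting surface $U$ is the blow-up of a plane at $m-1$ points on each side of a triangle, and the sides are the components of $D$. The surface $\tilde V$ is the blow-up of $U$ at the three vertices. By \eqref{eq:neg} again, $U$ is a smooth del Pezzo surface of degree $6$ or $3$, and the vertices lie on no line of $U$.

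The three or six exceptional lines of $U\to\PP^2$ form one half of a hexagon or of a double-six. Contracting the other half gives a second morphism $U\to\PP^2$, which again takes $D$ to a triangle. Blow up its vertices and contract its sides. We obtain a morphism $\tilde V\to\PP^2$ which contracts $D$, hence a birational morphism $V\to\PP^2$ different from $V\to V_0$. It must be the contraction induced by $X$. So $X_\eta$ is smooth of Picard number $1$ and $X$ is not special, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P3}]
Assume $\kod(W,\tilde D)=-\infty$. By \cite{KMM}, $K_W+\tilde D$ is not pseudo-effective, so there is a $\frac23$-model. If it is special, we are in case (2) or (3). Otherwise we apply Lemma \ref{lem:three}. In case (ii), $D$ is Cr-contractible by Proposition \ref{prop:contr}. In case (i), it is Cr-contractible by Lemma \ref{lem:move} if its orbit under the automorphisms of the generic conic is infinite. If the orbit is finite, then $D$ lies over a ramified, non-rational $P$, and $D\ne E_P$. So $D$ is exceptional over a $0$-model with the same generic conic, and Proposition \ref{prop:contr} applies again. By Lemma \ref{lem:cone} we are in case (1).

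Conversely, in case (1) the surface $D$ is Cr-contractible, so $\kod(W,\tilde D)=-\infty$. In cases (2) and (3), a suitable $W$ is covered by $K_W$-negative curves which miss $\tilde D$: take general very ample curves on the del Pezzo fibres, or the general conics. So again $\kod(W,\tilde D)=-\infty$.

Finally we show that in cases (2) and (3) there is a special $\frac23$-model. In case (3), run the $(K_W+\frac23\tilde D)$-MMP over the base of the conic bundle. In case (2), run it first over a model with generic fibre $F$, and then over $\PP^1$. The output has generic fibre $F$, because $a(D,F)\ge\frac23$ and all other exceptional divisors over $F$ have log discrepancy greater than $1$. A Cremona transformation contracting $D$ would give a $\frac23$-model isomorphic to $\PP^3$. This is not special, against Proposition \ref{prop:special}.
\end{proof}

\begin{example}
Let $\Gamma$ be as above, with $\C(\Gamma)=\C(t,\theta)$ of degree $4$ over $\C(t)$ and with monodromy group $S_4$. View $\PP^2_{\C(t)}$ as the generic plane of a pencil in $\PP^3$, and let $D$ be defined by the norm of $x+\theta y+\theta^2z$. This is a union of four conjugate lines in general position. Blowing up the six nodes and contracting the lines gives a cubic surface with four nodes, of Picard number $1$ over $\C(t)$. So $\kod(W,\tilde D)=-\infty$, but $D$ is not Cr-contractible.
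\end{example}

\begin{example}\label{ex:8}
The nine flexes of a smooth plane cubic and the twelve lines joining them form an affine plane over $\mathbb F_3$. Remove one flex and the four lines through it. The stabilizer of this flex in the Hessian group is ${\rm SL}_2(\mathbb F_3)$, and its quaternion subgroup $Q$ permutes the eight remaining lines simply transitively. After blowing up the eight remaining flexes, these lines form the exceptional divisor of a del Pezzo surface of degree $1$ and Picard number $1$, with four points of type $A_2$.

Let $\Gamma\to\PP^1$ be a Galois cover with group $Q$ whose three intermediate double covers have genus greater than $\max\{42,g_3\}$. Then $\Gamma$ has gonality $8$. Indeed, let $h$ be a non-constant function on $\Gamma$ of degree at most $7$. The field $\C(t,h)$ has genus at most $42$ by Castelnuovo's inequality. It differs from $\C(t)$, so it contains one of the three quadratic subfields, a contradiction.

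By Tsen's theorem the generic fibre of $(\PP^2\times\Gamma)/Q\to\PP^1$ is $\PP^2_{\C(t)}$. The eight lines therefore define an irreducible surface $D\subset\PP^3$, birational to $\Gamma\times\PP^1$, which falls under case (2) of Theorem \ref{thm:P3}. It satisfies conditions $(b)$ and $(c)$ of Theorem \ref{thm:main}, but not $(a)$.
\end{example}

\end{document}
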